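# The Lefschetz formula for Hecke operators on weighted cohomology, from the classical fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goresky, Kottwitz and MacPherson expressed the Lefschetz number of a Hecke operator on weighted cohomology in terms of a stable virtual character. We give a short proof for every reductive group, coefficient system and weight profile in their theorem. The only fixed point theorem used is the classical one for closed manifolds. We also give a short, independent proof of their character formula.

## 1. Introduction

**Previous results.** Arthur [A] computed the Lefschetz numbers of Hecke operators on $L^2$-cohomology using the trace formula. Franke [F, Theorem 21] obtained a formula for ordinary cohomology. The main theorem of Goresky, Kottwitz and MacPherson [GKM, Theorem 7.14.B] treats weighted cohomology with an arbitrary weight $\nu$. The only proof I know in this generality has three layers.

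1. A fixed point formula for constructible complexes and hyperbolic correspondences is proved in [GM1].
2. In [GM2], the Hecke correspondence on the singular reductive Borel–Serre compactification is deformed into a hyperbolic one. Its local terms are computed as weighted cohomology with supports.
3. In [GKM], the result is rewritten with orbital integrals. The local terms are identified with character values using Kostant's theorem and a calculus of convex cones.

**What is new.** We prove the same theorem (Theorem A) without using [GM1], [GM2] or any result of [GKM]. The idea is to decompose the cohomology before looking for fixed points. As a virtual Hecke module, weighted cohomology is a sum of modules induced from the compactly supported cohomology of Levi subgroups. This sum matches the *definition* of the stable character term by term. Only compactly supported cohomology then remains, and it can be computed on a closed manifold.

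The proof occupies §§3–4. It needs no local terms on singular spaces, hyperbolic deformation, ramification indices, Kostant's theorem or cone combinatorics. It does not compute the contributions of individual fixed components on the reductive Borel–Serre compactification, as [GM2] does.

The character formulas [GKM, Theorems 3.1, 5.1, 5.2] play no part in this proof. We reprove them in §5 by expanding a product of binomials.

**Credit.** The compactly supported case is known (see [GKM, 7.17]), and we prove it in full. Its topological treatment goes back to Bewersdorff [Be] and Harder [H2]. The use of glued copies of the Borel–Serre compactification for this purpose is due to Weselmann [W]. Reduction to strata in a Grothendieck group is familiar in the $\ell$-adic setting, for instance from Morel [Mo]. The conversion of Euler characteristics to orbital integrals, the descent to $\operatorname{Cent}(A_I)$ in §4, and the grouping of parabolic subgroups in §5 follow ideas in [GKM].

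## 2. Statement and standard inputs

Let $G$ be a connected reductive group over $\mathbb Q$. Let $A_G$ be its maximal $\mathbb Q$-split central torus, with $\mathfrak a_G=\operatorname{Lie}A_G(\mathbb R)$ and $a_G=\dim A_G$. Let $K_G\subset G(\mathbb R)$ be a maximal compact subgroup. For small compact open $K\subset G(\mathbb A_f)$ put
$$X_G=G(\mathbb R)/K_GA_G(\mathbb R)^0,\qquad S^G_K=G(\mathbb Q)\backslash\big(G(\mathbb A_f)/K\times X_G\big).$$
An algebraic representation $V$ gives local systems on these spaces. It therefore gives admissible $G(\mathbb A_f)$-modules $H^i_c(S^G,V)=\varinjlim_K H_c^i(S^G_K,V)$. The same notation applies to other reductive groups.

Parabolic and Levi subgroups are defined over $\mathbb Q$ unless stated otherwise. For $P=LU$, let $\mathfrak u=\operatorname{Lie}U$ and let $\Delta_P$ be the set of simple roots of $A_L$ in $\mathfrak u$. Write $\delta_P$ and $\delta_{P,\rm fin}$ for the characters $|\det(\cdot\,;\mathfrak u)|$ of $L(\mathbb R)$ and $L(\mathbb A_f)$. Normalized induction is denoted $i_P^G$. For Levi subgroups $M\subset L$ put
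$$D^L_M(\gamma)=\det(1-\operatorname{Ad}\gamma;\mathfrak l/\mathfrak m).$$

### 2.1. Weighted cohomology

Fix an irreducible algebraic representation $E$ and a minimal parabolic subgroup $P_0=L_0U_0$. Let $\lambda_0$ be the character of $A_G$ on $E$, and fix $\nu\in\mathfrak a_{L_0}^*$ extending $\lambda_0$. Restriction and $G(\mathbb Q)$-conjugation give an element $\nu_P\in\mathfrak a_L^*$ for every $P=LU$.

Let $E_P^j$ be the sum of those $A_L$-weight spaces $H^j(\mathfrak u,E)_\mu$ for which $\mu-\nu_P\ge0$ on the chamber of $P$. Put $E_P=\sum_j(-1)^jE_P^j$.

The reductive Borel–Serre compactification $\overline S_K$ has one stratum
$$S_{P,K}=L(\mathbb Q)\backslash\big(U(\mathbb A_f)\backslash G(\mathbb A_f)/K\times X_L\big)$$
for each standard $P\supset P_0$. We use the following basic properties of the weighted complex $\mathcal E_K$ on $\overline S_K$, constructed in [GHM]. Its $j$-th cohomology sheaf on $S_{P,K}$ is the local system attached to $E^j_P$. The complexes, and these identifications, are compatible with pullback under change of level and translation by $G(\mathbb A_f)$.

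Thus $W^i=\varinjlim_K H^i(\overline S_K,\mathcal E_K)$ is an admissible module under right translation $R$. Its $K$-invariants are $H^i(\overline S_K,\mathcal E_K)$.

For a graded admissible module $\pi^\bullet$ and $f\in C_c^\infty(G(\mathbb A_f))$ put
$$\operatorname{Lef}(f,\pi^\bullet)=\sum_i(-1)^i\operatorname{tr}\Big(\int f(h)\,\pi^i(h^{-1})\,dh\Big).$$
This is the alternating trace of $f$ on the contragredient.

The Hecke correspondences of [GKM] are given by $g\in G(\mathbb A_f)$ and $K'\subset K\cap g^{-1}Kg$. They consist of the maps $c_1[y,z]=[y,z]$ and $c_2[y,z]=[yg^{-1},z]$ from level $K'$ to level $K$. Here $c_2^*=R(g^{-1})$. The map $c_{1*}$ is the transpose of pullback under the translation-invariant duality pairing, so it is the transfer $\sum_{k\in K/K'}R(k)$. Hence the Lefschetz number of $c_{1*}c_2^*$ is $\operatorname{Lef}(f,W^\bullet)$ for
$$f=\operatorname{vol}(K')^{-1}\mathbf 1_{Kg}.\tag{1}$$
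The same holds for $H_c^\bullet$.

### 2.2. Harder's Gauss–Bonnet theorem

For a connected reductive $\mathbb Q$-group $I$ there is a constant $\chi(I)$ such that
$$\chi_c(S^I_K)=\chi(I)/\operatorname{vol}(K)$$
for all neat $K$ [H1]. It vanishes unless $I$ is *cuspidal*, meaning that $(I/A_I)_{\mathbb R}$ has an anisotropic maximal torus.

### 2.3. Induction and descent

The constant term of $f$ along $P=LU$ is
$$f_L(\ell)=\delta_{P,\rm fin}^{-1/2}(\ell)\int_{U(\mathbb A_f)}\int_{K_0}f(k^{-1}u\ell k)\,dk\,du,$$
where $G(\mathbb A_f)=P(\mathbb A_f)K_0$ and the measures are compatible. For semisimple $\gamma\in L(\mathbb Q)$, let $O_\gamma(f_L)$ be the orbital integral over $L_\gamma^0(\mathbb A_f)\backslash L(\mathbb A_f)$. We use three standard formulas; see [vD] and [Kn, Chapter X].

**(a)** For admissible $\pi$, we have $\operatorname{tr}\,i_P^G(\pi)(f)=\operatorname{tr}\pi(f_L)$.

**(b)** If $M\subset L$, the element $\gamma\in M(\mathbb Q)$ is semisimple, and $D^L_M(\gamma)\ne0$, then $O_\gamma(f_M)=|D^L_M(\gamma)|_{\mathbb A_f}^{1/2}O_\gamma(f_L)$.

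**(c)** Let $V$ be a finite-dimensional representation of $L(\mathbb R)$, and let $\gamma$ be a regular element of a real maximal torus $T$. The character of $i_P^G(V)$ at $\gamma$ is
$$\sum_{P'}|D^G_{L'}(\gamma)|^{-1/2}\operatorname{tr}(\gamma;V').$$
The sum is over the $G(\mathbb R)$-conjugates $P'=L'U'$ of $P$ with $T\subset L'$, and $V'$ is the corresponding conjugate of $V$.

### 2.4. The theorem

Define a virtual character of $G(\mathbb R)$ by
$$\Theta_\nu=\sum_{P=LU\supset P_0}(-1)^{a_L-a_G}\,i_P^G\big(\delta_P^{-1/2}\otimes E_P^*\big).$$
Suppose $M$ is a Levi subgroup with a real maximal torus $T$ such that $T/A_M$ is anisotropic. Let $\Phi_M(\gamma,\Theta_\nu)$ be the continuous extension of $|D^G_M(\gamma)|^{1/2}\Theta_\nu(\gamma)$ from the regular set to $T(\mathbb R)$. Formula (5) below shows that this extension exists.

Call $(M,\gamma)$ an *elliptic pair* if $\gamma\in M(\mathbb Q)$ lies in such a torus. For an elliptic pair put
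$$I=M_\gamma^0,\qquad \Omega(M,\gamma)=\big(N_G(M)(\mathbb Q)\cap G_\gamma(\mathbb Q)\big)/I(\mathbb Q).$$
The group $\Omega(M,\gamma)$ is finite.

**Theorem A** ([GKM, Theorem 7.14.B]). *For every $f\in C_c^\infty(G(\mathbb A_f))$,*
$$\operatorname{Lef}(f,W^\bullet)=\sum_{(M,\gamma)}\frac{(-1)^{a_M-a_G}}{|\Omega(M,\gamma)|}\,\chi(I)\,O_\gamma(f_M)\,\Phi_M(\gamma,\Theta_\nu),$$
*where the sum is over $G(\mathbb Q)$-conjugacy classes of elliptic pairs.*

## 3. Cohomology with compact supports

We first recall the classical fixed point formula. Let $c_1,c_2:Z'\to Z$ be smooth finite coverings of closed manifolds. Let $\mathcal V$ be a local system on $Z$, and let $\tau:c_2^*\mathcal V\to c_1^*\mathcal V$ be a morphism. A point where $c_1=c_2$ is called fixed. It gives a germ $\phi=c_2c_1^{-1}$ and an endomorphism $\tau$ of a stalk.

**Lemma 1.** *Suppose every such germ is a semisimple linear map in suitable smooth coordinates. Then*
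$$\sum_i(-1)^i\operatorname{tr}\big(c_{1*}\tau c_2^*;H^i(Z,\mathcal V)\big)=\sum_F(-1)^{n(F)}\chi(F)\operatorname{tr}(\tau_F).$$
*Here $F$ runs over the components of the fixed set. At a point of $F$, the integer $n(F)$ counts the real eigenvalues $>1$ of $d\phi$, and $\tau_F$ is the stalk map.*

*Proof.* By Künneth and Poincaré duality, the identity of $H^\bullet(Z,\mathcal V)$ is represented by the Thom class of the diagonal, with coefficient $\mathrm{id}_{\mathcal V}$ and twisted by the orientation sheaf. The left side is the integral over $Z'$ of the pullback of this class, contracted with $\tau$.

Take the support close to the diagonal. The integral becomes $\sum_F\operatorname{ind}(F)\operatorname{tr}(\tau_F)$, where $\operatorname{ind}(F)$ is the index near $F$ of the vector field $-\exp_z^{-1}\phi(z)$, for any Riemannian metric. Along $F$ this field has derivative $1-d\phi$, which vanishes on $TF$ and is invertible on a complementary subbundle $N$. Perturb by a vector field on $F$ with nondegenerate zeros. Poincaré–Hopf gives
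$$\operatorname{ind}(F)=\operatorname{sgn}\det(1-d\phi;N)\,\chi(F)=(-1)^{n(F)}\chi(F).\qquad\square$$

**Proposition 2.** *For every algebraic representation $V$ and every $f$,*
$$\operatorname{Lef}\big(f,H_c^\bullet(S^G,V)\big)=\sum_\gamma\frac{(-1)^{a_I-a_G}\chi(I)}{[G_\gamma(\mathbb Q):I(\mathbb Q)]}\,O_\gamma(f)\operatorname{tr}(\gamma^{-1};V).$$
*The sum is over the semisimple classes in $G(\mathbb Q)$ with $I=G_\gamma^0$ cuspidal. It has finitely many nonzero terms.*

*Proof.* By linearity we may take $f$ as in (1), with $K$ neat.

**Step 1: a closed manifold.** We recall the structure of the Borel–Serre space $\overline X\supset X_G$ [BS, §§3–9]. It is covered by the open corners
$$X(P)=U(\mathbb R)\times X_L\times[0,\infty)^{\Delta_P},$$
where $L$ may be any rational Levi factor of $P$. Define $h_L:L(\mathbb R)\to\mathfrak a_L$ by $e^{\xi(h_L(\ell))}=|\xi(\ell)|$ for all rational characters $\xi$ of $L$. Then $L(\mathbb R)$ acts on $X(P)$ by
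$$\ell\,(u,z,t)=\big(\ell u\ell^{-1},\ \ell z,\ (e^{-\alpha(h_L(\ell))}t_\alpha)_\alpha\big).\tag{2}$$
The space $\overline X$ is the disjoint union of the faces $e(P)=\{t=0\}$. The stabilizer of $e(P)$ in $G(\mathbb Q)$ is $P(\mathbb Q)$, and $e(P)=P(\mathbb R)/K_LA_L(\mathbb R)^0$. The group $G(\mathbb Q)$ acts freely and properly on $G(\mathbb A_f)/K\times\overline X$. The quotient $Y_K$ is a compact manifold with corners, with interior $S_K^G$.

Identify each $\Delta_P$ with a subset of $\Delta=\Delta_{P_0}$, and put $\Sigma=\{\pm1\}^\Delta$. In $Y_K\times\Sigma$, identify $(p,\sigma)$ with $(p,\sigma')$ when $p$ comes from $e(P)$ and $\sigma,\sigma'$ agree outside $\Delta_P$. Call the result $Z_K$.

Locally, this gluing allows each $t_\alpha$ to have either sign. The corners are bundles associated with the geodesic action. Hence near a point $w\in e(P)$, changes of chart and elements of $G(\mathbb Q)$ have the form
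$$(w,t)\mapsto\big(w'(w),(b_\alpha(w)t_\alpha)_\alpha\big),$$
with $w'$ and $b_\alpha>0$ smooth. These maps remain smooth for $t$ of arbitrary signs. So $Z_K$ is a closed manifold, and $c_1,c_2$ extend to $\Sigma$-equivariant coverings $Z_{K'}\to Z_K$.

Put $\operatorname{sgn}\sigma=\prod_\alpha\sigma_\alpha$. Every point above the boundary of $Y_K$ is fixed by some $\sigma$ of sign $-1$. Thus the $\operatorname{sgn}$-part of the direct image of $V$ under $Z_K\to Y_K$ is the extension by zero from $S_K^G$. It follows that $H_c^\bullet(S^G_K,V)=H^\bullet(Z_K,V)^{\operatorname{sgn}}$, compatibly with $c_2^*$ and $c_{1*}$. The number we want is therefore
$$2^{-|\Delta|}\sum_{\sigma\in\Sigma}\operatorname{sgn}(\sigma)\,\mathcal L(c_1,\sigma c_2),\tag{3}$$
where $\mathcal L$ denotes the Lefschetz number on $Z_K$.

**Step 2: fixed points.** A point $[y,z]\in Y_{K'}$ is fixed exactly when some $\gamma\in G(\mathbb Q)$ satisfies
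$$\gamma z=z,\qquad y^{-1}\gamma y\in Kg.$$
Since the action is free and proper, $\gamma$ is determined by $(y,z)$, and its conjugacy class is locally constant on the fixed set. By compactness only finitely many classes occur. The germ $\phi$ is the action of $\gamma$, and the stalk map is $\gamma^{-1}$ on $V$.

Suppose $z\in e(P)$. Then $\gamma\in P(\mathbb Q)$ is conjugate into $K_LA_L(\mathbb R)^0$, so it is semisimple. We may therefore choose the rational Levi factor $L$ to contain $\gamma$. Use (2), with the coordinate $\log u$ and geodesic normal coordinates on $X_L$. In these coordinates $\gamma$ is linear and semisimple. It multiplies $t_\alpha$ by
$$m_\alpha=e^{-\alpha(x)},\qquad x=h_L(\gamma).$$

**Step 3: only repelling faces contribute.** Every fixed point of $(c_1,\sigma c_2)$ lies above a fixed point $[y,z]$ as in Step 2. There are $2^{|\Delta|-|\Delta_P|}$ points above $[y,z]$. All of them are fixed if $\sigma$ is trivial outside $\Delta_P$, and none is fixed otherwise. In the first case the germ is that of Step 2 with $m_\alpha$ replaced by $\sigma_\alpha m_\alpha$. So Lemma 1 applies.

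Cut the fixed manifolds along the hypersurfaces $t_\alpha=0$, and use the additivity of $\chi_c$. A component $F$ of the fixed set in an open face of $Y_{K'}$ then contributes to (3) the amount
$$(-1)^n\chi_c(F)\operatorname{tr}(\gamma^{-1};V)\prod_{\alpha\in\Delta_P}\frac{(-1)^{\mathbf 1_{m_\alpha>1}}-1}{2}.$$
Here $n$ counts the real eigenvalues $>1$ tangent to $e(P)$. The product is $(-1)^{a_L-a_G}$ if all $m_\alpha>1$, and zero otherwise.

Call $e(P)$ *repelling* for $\gamma$ if it contains a fixed point of $\gamma$ and all $m_\alpha>1$. The case $P=G$ is allowed.

**Step 4: there is at most one repelling face.** Suppose $e(P)$ is repelling. Then $\gamma=\gamma_1\exp x$ with $\gamma_1$ in a compact subgroup of $L(\mathbb R)$, and $\alpha(x)<0$ for all $\alpha\in\Delta_P$. So $\mathfrak u$ and $\mathfrak l$ are the parts of $\mathfrak g$ on which the eigenvalues of $\operatorname{Ad}\gamma$ have absolute value $<1$ and $=1$, respectively. Thus $\gamma$ determines $P$ and $L$. Moreover
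$$G_\gamma\subset L,\qquad e(P)^\gamma=X_L^\gamma,\qquad n=0.$$

A repelling face exists whenever $I=G_\gamma^0$ is cuspidal. Indeed $\gamma$ is central in $I$, so it lies in a maximal torus that is anisotropic modulo $A_I$. Hence $\gamma=\gamma_1\exp x$ with $x\in\mathfrak a_I$ and $\gamma_1$ in a compact subgroup of $I(\mathbb R)$. Since $A_I$ is $\mathbb Q$-split, $-x$ defines a rational parabolic subgroup $P=LU$ with $x\in\mathfrak a_L$ and $I\subset L$. Its face is repelling.

**Step 5: counting.** Put $\mathcal Y=\{yK':y^{-1}\gamma y\in Kg\}$. By Steps 3 and 4, a class $\gamma$ with a repelling face contributes
$$(-1)^{a_L-a_G}\operatorname{tr}(\gamma^{-1};V)\ \chi_c\big(G_\gamma(\mathbb Q)\backslash(\mathcal Y\times X_L^\gamma)\big).$$
The Cartan decomposition at a fixed point gives $X_L^\gamma=I(\mathbb R)/K_IA_L(\mathbb R)^0$. This is a principal $\mathfrak a_I/\mathfrak a_L$-bundle over $X_I$. The Euler characteristic above therefore equals
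$$\frac{(-1)^{a_I-a_L}}{[G_\gamma(\mathbb Q):I(\mathbb Q)]}\ \chi_c\big(I(\mathbb Q)\backslash(\mathcal Y\times X_I)\big).$$
The last space is the finite disjoint union of the $S^I_{K_y}$, where $y\in I(\mathbb A_f)\backslash\mathcal Y$ and $K_y=I(\mathbb A_f)\cap yK'y^{-1}$. By §2.2 its Euler characteristic is
$$\chi(I)\sum_y\operatorname{vol}(K_y)^{-1}=\chi(I)\,O_\gamma(f).$$
This vanishes unless $I$ is cuspidal, and the proposition follows. $\square$

## 4. Proof of Theorem A

We expand each side as a sum over parabolic subgroups and compare terms.

**The left side.** Filter $\overline S_K$ by closed unions of strata. The resulting long exact sequences are $G(\mathbb A_f)$-equivariant in the limit, as are the spectral sequences of the cohomology sheaves on each stratum. Hence
$$\operatorname{Lef}(f,W^\bullet)=\sum_{P\supset P_0}\sum_j(-1)^j\operatorname{Lef}\big(f,\varinjlim_KH_c^\bullet(S_{P,K},E^j_P)\big).$$

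The stratum $S_{P,K}$ is the disjoint union of the spaces $S^L_{K(y)}$ for $y\in P(\mathbb A_f)\backslash G(\mathbb A_f)/K$. Here $K(y)$ is the image of $P(\mathbb A_f)\cap yKy^{-1}$ in $L(\mathbb A_f)$. Thus the map $s\mapsto\big(y\mapsto R(y)s|_{S^L}\big)$ identifies the limit with the unnormalized induction of $\pi^\bullet=H_c^\bullet(S^L,E_P^j)$.

The contragredient of this induced module is $i_P^G(\delta_{P,\rm fin}^{1/2}\otimes\pi^{\bullet\vee})$. By (a), its Lefschetz number is $\operatorname{Lef}(\delta_{P,\rm fin}^{1/2}f_L,\pi^\bullet)$. Apply Proposition 2 to $L$, and use the product formula $\delta_{P,\rm fin}(\gamma)=\delta_P(\gamma)^{-1}$. We obtain
$$\operatorname{Lef}(f,W^\bullet)=\sum_{(P,L,\gamma)}\frac{(-1)^{a_I-a_L}\chi(I)}{[L_\gamma(\mathbb Q):I(\mathbb Q)]}\,O_\gamma(f_L)\,\delta_P^{-1/2}(\gamma)\operatorname{tr}(\gamma^{-1};E_P).\tag{4}$$
The sum is over $G(\mathbb Q)$-classes of triples in which $L$ is a Levi factor of $P$, the element $\gamma\in L(\mathbb Q)$ is semisimple, and $I=L_\gamma^0$ is cuspidal. We have used that each pair $(P,L)$ is conjugate to a unique standard pair and has stabilizer $L(\mathbb Q)$.

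**The right side.** Let $T\subset M$ be as in §2.4. A real parabolic subgroup containing $T$ is defined by a cocharacter of the $\mathbb R$-split part of $T$, which is $A_M$. Such a subgroup is therefore rational and contains $M$. Now (c) and the identity $D^G_M=D^G_LD^L_M$ give
$$\Phi_M(\gamma,\Theta_\nu)=\sum_{P=LU,\ L\supset M}(-1)^{a_L-a_G}|D^L_M(\gamma)|^{1/2}\,\delta_P^{-1/2}(\gamma)\operatorname{tr}(\gamma^{-1};E_P).\tag{5}$$
This holds first for regular $\gamma$, and its right side is continuous on $T(\mathbb R)$.

Insert (5) in the sum of Theorem A. Only triples $(P,M,\gamma)$ with $D^L_M(\gamma)\neq0$ remain, and this condition says that $L_\gamma^0=M^0_\gamma=I$.

We claim that $(P,M,\gamma)\mapsto(P,L,\gamma)$ is a bijection from these triples onto those in (4). Given $(P,M,\gamma)$, choose $T\ni\gamma$ as in §2.4. Then $A_M\subset A_I\subset T\subset I$. As $T/A_M$ is anisotropic, $A_I=A_M$. So $I$ is cuspidal and $M=\operatorname{Cent}_G(A_I)$.

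Conversely, given $(P,L,\gamma)$, put $M=\operatorname{Cent}_G(A_I)$. Then $I\subset M\subset L$, so $M^0_\gamma=I$ and $A_M=A_I$. Every maximal torus of $I$ contains $\gamma$, so $(M,\gamma)$ is an elliptic pair. This proves the claim.

The bijection is $G(\mathbb Q)$-equivariant, so the stabilizer of $(P,M,\gamma)$ is $L_\gamma(\mathbb Q)$. The $\Omega(M,\gamma)$-orbit of $P$ therefore has
$$|\Omega(M,\gamma)|\big/[L_\gamma(\mathbb Q):I(\mathbb Q)]$$
elements. Thus each class of triples receives the weight $[L_\gamma(\mathbb Q):I(\mathbb Q)]^{-1}$, as in (4). The signs agree because $a_M=a_I$. Finally, (b) and the product formula give
$$|D^L_M(\gamma)|^{1/2}O_\gamma(f_M)=O_\gamma(f_L).$$
The two sides agree term by term, and Theorem A is proved. $\square$

## 5. The character formula

In this section $\mathbb Q$ may be replaced by any subfield $\mathbb F\subset\mathbb R$. The definition of $\Theta_\nu$ and the proof of (5) are unchanged.

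For a parabolic subgroup $Q=L_QU_Q$, let $(\varpi_\alpha)$ be the basis of $\mathfrak a_{L_Q}/\mathfrak a_G$ dual to $\Delta_Q$. For $x\in\mathfrak a_{L_Q}$ and $\lambda\in(\mathfrak a_{L_Q}/\mathfrak a_G)^*$ put
$$\psi_Q(x,\lambda)=\prod_{\alpha\in\Delta_Q}\big(\mathbf 1_{\alpha(x)>0}-\mathbf 1_{\lambda(\varpi_\alpha)\ge0}\big).$$
Since $\lambda(x)=\sum_\alpha\alpha(x)\lambda(\varpi_\alpha)$, we have
$$\psi_Q(x,\lambda)\neq0\ \Longrightarrow\ \lambda(x)\le0.\tag{6}$$

Let $T\subset M$ be as in §2.4. Write $\gamma\in T(\mathbb R)$ as $\gamma_1\exp x$, with $x\in\mathfrak a_M$ and $\gamma_1$ in the maximal compact subgroup of $T(\mathbb R)$. Below, $H^\bullet$ and $\bigwedge^\bullet$ denote alternating sums.

**Theorem B** ([GKM, Theorem 5.1]). *For all $\gamma\in T(\mathbb R)$,*
$$\Phi_M(\gamma,\Theta_\nu)=\sum_Q|D^{L_Q}_M(\gamma)|^{1/2}\delta_Q^{-1/2}(\gamma)\sum_\mu\psi_Q(-x,\mu-\nu_Q)\operatorname{tr}\big(\gamma^{-1};H^\bullet(\mathfrak u_Q,E)_\mu\big),$$
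*where $Q$ runs over the parabolic subgroups with $M\subset L_Q$ and $x\in\mathfrak a_{L_Q}$.*

In [GKM] the function $(-1)^{a_G}\psi_Q$ is called $\varphi_Q$, and $H^\bullet(\mathfrak u_Q,E)$ is written out by Kostant's theorem.

*Proof.* Expand the product $\psi_Q$. A term is given by the set $J\subset\Delta_Q$ on which the second summand is chosen. Such sets correspond to parabolic subgroups $P=LU\supset Q$, the chamber of $P$ being generated modulo $\mathfrak a_G$ by the $\varpi_\alpha$ with $\alpha\in J$. The term equals $(-1)^{a_L-a_G}$ if both of the following conditions hold, and zero otherwise:

1. $\mu|_{\mathfrak a_L}-\nu_P\ge0$ on the chamber of $P$.
2. The roots in $\mathfrak v=\mathfrak u_Q\cap\mathfrak l$ are negative on $x$.

For each $P\supset M$, exactly one $Q\subset P$ in the sum satisfies condition 2. It is the one for which $Q\cap L$ is the parabolic subgroup of $L$ defined by $-x$. Fix this $Q$.

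By the Euler–Poincaré principle, we have equalities of virtual $L_Q$-modules
$$H^\bullet(\mathfrak u_Q,E)=\textstyle\bigwedge^\bullet\mathfrak u_Q^*\otimes E=\bigwedge^\bullet\mathfrak v^*\otimes H^\bullet(\mathfrak u,E).$$
The torus $A_L$ acts trivially on $\mathfrak v$. So the traces for the $\mu$ satisfying condition 1 add up to $\det(1-\gamma;\mathfrak v)\operatorname{tr}(\gamma^{-1};E_P)$.

By condition 2, $\gamma$ contracts $\mathfrak v$, so this determinant is positive. Hence
$$|D^{L_Q}_M(\gamma)|^{1/2}\delta_Q^{-1/2}(\gamma)\det(1-\gamma;\mathfrak v)=|D^L_M(\gamma)|^{1/2}\delta_P^{-1/2}(\gamma).$$
We have recovered the term of (5) indexed by $P$. $\square$

Now assume that $G_{\mathbb R}$ has a maximal torus that is anisotropic modulo the centre. Let $2q(G)$ be the dimension of the symmetric space of the adjoint group. Let $\Theta^{E^*}$ be $(-1)^{q(G)}$ times the sum of the discrete series characters having the infinitesimal and central characters of $E^*$.

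We use Harish-Chandra's characterization [HC, Theorem 3]; see [Va, Part II] for disconnected real groups. Among invariant eigendistributions with these infinitesimal and central characters, $\Theta^{E^*}$ is the unique $\Theta$ with the following two properties:

- It equals $\operatorname{tr}(\cdot\,;E^*)$ on the regular elliptic set.
- The function $e^{\lambda_0(x)}|\det(1-\operatorname{Ad}\gamma;\mathfrak g/\mathfrak t)|^{1/2}\Theta(\gamma)$ is bounded on the regular set of every maximal torus $T$.

The upper middle weight is given by $\nu_P=\lambda_0-\rho_P$, where $\rho_P$ is half the sum of the roots in $\mathfrak u$.

**Theorem C** ([GKM, Theorem 5.2]). *For the upper middle weight, $\Theta_\nu=\Theta^{E^*}$ on the regular set of every real maximal torus whose $\mathbb R$-split part is defined and split over $\mathbb F$.*

*Proof.* For such a torus, (5) is the same whether computed over $\mathbb F$ or over $\mathbb R$. So assume $\mathbb F=\mathbb R$. The central character of $\Theta_\nu$ is that of $E^*$. By Kostant's theorem [Ko], so is its infinitesimal character. On an elliptic torus we have $M=G$, and (5) reduces to $\operatorname{tr}(\gamma;E^*)$.

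The roots of $T$ in $M$ have absolute value $1$ on $T(\mathbb R)$. It therefore remains to bound $e^{\lambda_0(x)}\Phi_M(\gamma,\Theta_\nu)$. By continuity we may assume that no root of $A_M$ vanishes on $x$. Then $L_Q=M$ throughout Theorem B. After multiplication by $e^{\lambda_0(x)}$, the term indexed by $(Q,\mu)$ is bounded by a constant times
$$|\psi_Q(-x,\mu-\nu_Q)|\,e^{-(\mu-\nu_Q)(x)}.$$
By (6) this is at most $1$. $\square$

Theorems A and C together give the discrete series form of the Lefschetz formula for middle weighted cohomology. In the equal rank case this cohomology is $L^2$-cohomology [N], and one obtains Arthur's formula in the form stated in [GKM, 7.19].

**The stable discrete series constants.** Let $G$ be split, semisimple and simply connected over $\mathbb R$, with $-1$ in its Weyl group. Let $T$ be a split maximal torus. For regular $x$, the constants $\bar c$ are defined by
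$$\Phi_T(\exp x,\Theta^E)=\sum_\Lambda\epsilon(x,\Lambda)\,\bar c(x,\Lambda)\,e^{\Lambda(x)}.$$
Here $\Lambda$ runs over the Weyl orbit of the infinitesimal character of $E$, and $\epsilon(\cdot,\cdot)$ is the relative sign of the two Weyl chambers determined by its arguments.

For a Borel subgroup $B\supset T$, Weyl's formula says that $e^{\rho_B}\operatorname{ch}H^\bullet(\mathfrak u_B,E)=\sum_\Lambda\epsilon(B,\Lambda)e^\Lambda$. Also $\Theta^E(\exp x)=\Theta^{E^*}(\exp(-x))$. Theorems B and C at $\gamma=\exp(-x)$ therefore give
$$\bar c(x,\Lambda)=\sum_{B\supset T}\epsilon(x,B)\,\psi_B(x,\Lambda).$$
As functions of regular $\Lambda$, both sides are constant on the cells of a rational central hyperplane arrangement. Each cell contains integral weights, so the identity holds for all regular $\Lambda$. This is [GKM, Theorem 3.1].
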